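\documentclass[letterpaper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\gmax}{g_{\max}}

\title{Free-Riding, Ties, and Regret in Information-Directed Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Information-directed sampling (IDS) is known to have small regret on average over its prior. But how well does it perform on a fixed instance? Russo and Van Roy, who introduced the algorithm, gave numerical evidence that it attains the Lai--Robbins bound and left the question open. We settle the question for any number of Bernoulli arms with uniform priors. We observe that IDS plays a symmetric equilibrium of an experimentation game in which each of two players can free-ride on the other. We prove that IDS attains the Lai--Robbins bound whenever the three largest means are distinct. When the second-best mean is tied, however, its regret can grow polynomially. We determine the exact exponent, which can be arbitrarily close to $1/2$. When the best mean is tied, its regret is asymptotically half of the Lai--Robbins bound. IDS is thus asymptotically optimal with two arms, while with three or more arms it is optimal on almost every instance but is not uniformly good. All of the results also hold for variance-based IDS.
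\end{abstract}

\section{Introduction}

A bandit algorithm pays for information by pulling arms that look inferior. Information-directed sampling (IDS), introduced by \citet{RV18}, makes this exchange explicit: in each round, it minimizes the ratio of its squared expected regret to the information that it expects to gain about the best arm. The algorithm performs very well in simulations, and it has become a general template for designing exploration.

The standard guarantee for IDS bounds its regret over $T$ rounds by $O(\sqrt{T})$ on average over the prior. The classical standard for a bandit algorithm is different. \citet{LR85} showed that an algorithm with subpolynomial regret on every instance must incur regret at least $(L(w)-o(1))\log T$ on the instance $w$, for an explicit constant $L(w)$. Thompson sampling and suitable confidence-bound algorithms meet this bound. \citet{RV18} reported a simulation with Bernoulli arms suggesting that IDS does too, and they left the matter open. This raises the questions: \textit{does IDS attain the Lai--Robbins bound? Is its regret on a fixed instance even logarithmic?}

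These questions are difficult because IDS does not rank the arms by an index. The information gained from one arm depends on the posteriors of all arms. Moreover, the regret and the information both vanish as data accumulate, and the algorithm is driven by their relative sizes. The closest earlier result \citep{KLVS21} achieves asymptotic optimality by redesigning both quantities. To our knowledge, the questions have remained open for the original algorithm.

\subsection{Our contributions}

We determine how the regret of IDS grows on every Bernoulli instance. We show that \textit{IDS attains the Lai--Robbins bound on almost every instance, and yet it has polynomial regret on some instances}. The outcome is decided by ties among the three largest means.

\paragraph{Model.} There are $K\ge 2$ Bernoulli arms with means $1>w_1\ge\dots\ge w_K>0$. The algorithm starts from independent uniform priors and does not know the horizon. It measures information either by mutual information or by the variance-based proxy of \citet{RV18}. We hold $w$ fixed and let the number of rounds grow.

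\paragraph{Regret results.} Table \ref{table:main} summarizes our results. When the three largest means are distinct, each suboptimal arm is pulled asymptotically as often as the Lai--Robbins bound prescribes (Theorem \ref{thm:generic}).

\textit{What if some of these means are tied?} If the second-best mean is tied, then the answer depends on
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\log(1-w_1)}{\log(1-w_2)}>1.
\end{equation}
IDS remains optimal when $\kappa>2$, but its regret is $T^{1-\kappa/2+o(1)}$ when $\kappa\le 2$ (Theorem \ref{thm:second}). If the best mean is tied, then IDS pulls each suboptimal arm only half as often as the Lai--Robbins bound prescribes (Theorem \ref{thm:first}). Both effects have the same cause: two tied arms are a lasting source of cheap information, and this source crowds out the exploration of the other arms.

\begin{table}[t]
\centering
\begin{tabular}{lcc}\toprule
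\textbf{Instance} & \textbf{Regret of IDS} & \textbf{Result}\\ \midrule
$w_1>w_2>w_3$, or $K=2$ and $w_1>w_2$ & $(1+o(1))\,L(w)\log T$ & Theorem \ref{thm:generic}\\[1mm]
$w_1>w_2=w_3$ and $\kappa>2$ & $(1+o(1))\,L(w)\log T$ & Theorem \ref{thm:second}\\[1mm]
$w_1>w_2=w_3$ and $\kappa\le2$ & $T^{1-\kappa/2+o(1)}$ & Theorem \ref{thm:second}\\[1mm]
$w_1=w_2$ & $(\tfrac12+o(1))\,L(w)\log T$ & Theorem \ref{thm:first}\\ \bottomrule
\end{tabular}
\caption{Expected regret of IDS on a fixed instance $w$, where $L(w)$ is the Lai--Robbins constant. The four rows cover every instance.}
\label{table:main}
\end{table}

\paragraph{Connection to competing platforms.} Our analysis has a parallel in the study of digital marketplaces by \citet{JJH22}. Their key step for platforms that share data is to identify the chosen bandit algorithm with a symmetric equilibrium of an experimentation game. The temptation to free-ride then limits how much the algorithm explores, while other unilateral deviations limit how badly it can perform. We find that a similar identification applies to IDS, even though IDS involves no competition (Lemma \ref{lemma:game}). Our proofs use the algorithm only through the resulting equilibrium conditions (Lemma \ref{lemma:deviations}).

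\subsection{Related work}

Our results connect to three lines of research: \textit{information-directed sampling}, \textit{Bayesian algorithms on fixed instances}, and \textit{strategic experimentation}.

\paragraph{Information-directed sampling.} \citet{RV16} introduced the information ratio and bounded it by $K/2$ for Thompson sampling; we use this bound and a small refinement of its proof. \citet{RV18} proposed minimizing the ratio, \citet{KK18} developed a frequentist analogue, and \citet{LG21} related the ratio to mirror descent. \citet{KLVS21} constructed a frequentist version of IDS that is asymptotically optimal for linear bandits. That version has its own gap estimates and information gain, as well as a separate test for when to exploit. We instead analyze the Bayesian algorithm as originally defined. The fact that IDS is almost greedy (part (a) of Lemma \ref{lemma:deviations}) already appears in their work.

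\paragraph{Bayesian algorithms on fixed instances.} The Lai--Robbins bound is attained by Thompson sampling \citep{KKM12,AG13} and by Bayes-UCB \citep{K18}, and \citet{L16} proved logarithmic regret for finite-horizon Gittins indices. We borrow from \citet{AG13} the idea of controlling an underestimated best arm through inverse moments of its posterior tail. \citet{K22} showed that two tied suboptimal arms can distract the Bayes-optimal algorithm for best arm identification. Our negative result uses instances of the same shape, for a different algorithm and objective.

\paragraph{Strategic experimentation.} \citet{BH99} studied players who share the results of their experiments. Without discounting, a best response minimizes a player's own regret per unit of total experimentation \citep{BH00,KR20}. This is the formula that \citet{JJH22} apply to competing platforms, and it supplies the losses in our game.

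\section{Model}\label{sec:model}

\subsection{Bernoulli bandit setting}

An \textit{instance} is a vector $w\in(0,1)^K$ with $K\ge2$. In each round, the algorithm pulls an arm $a$ and observes an independent Bernoulli reward with mean $w_a$. For the analysis only, we order the arms so that $w_1\ge\dots\ge w_K$. Arm $a$ is \textit{best} if $w_a=w_1$ and \textit{suboptimal} otherwise. If $N_a(T)$ is the number of pulls of arm $a$ in the first $T$ rounds, then the regret is
\[R(T):=\sum_{a=1}^K (w_1-w_a)\,\E[N_a(T)].\]
Here $\Prob$ and $\E$ refer to the true instance and the randomness of the algorithm. Logarithms are natural, $\kl(x,y)$ is the relative entropy between Bernoulli distributions, and $h$ is the binary entropy.

\paragraph{Running example: three arms.} We illustrate our results with the instances $(0.3,0.2,x)$. The case $x=0.1$ is the one simulated by \citet{RV18}.

\subsection{Posterior regret and information gain}

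Suppose that arm $a$ has been pulled $n_a$ times with $s_a$ successes before the current round. Under the posterior, the means $\theta_a\sim\mathrm{Beta}(s_a+1,n_a-s_a+1)$ are independent. We use $\PP$, $\PE$, $\Var$, and $\Cov$ for the posterior, and we omit the round from the notation. Let
\[A^*:=\argmax_a\theta_a,\qquad p_a:=\PP[A^*=a],\qquad \mu_a:=\PE[\theta_a],\qquad \Delta_a:=\PE[\theta_{A^*}-\theta_a].\]
A \textit{greedy} arm maximizes $\mu_a$, and its posterior regret is $\delta:=\min_a\Delta_a$. The \textit{gap} of arm $a$ is $\gamma_a:=\Delta_a-\delta=\max_b\mu_b-\mu_a$.

\citet{RV18} propose two measures of what a pull of arm $a$ reveals about $A^*$:
\[I_a:=\sum_b p_b\kl\big(\PE[\theta_a\mid A^*=b],\mu_a\big)\qquad\text{and}\qquad v_a:=\Var\big(\PE[\theta_a\mid A^*]\big).\]
The first is the mutual information between $A^*$ and the reward. Pinsker's inequality gives $2v_a\le I_a$, so we can treat the two measures together.

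\begin{assumption}[Information gain]\label{assumption:gain}
The information gain $g_a$ is a function of the posterior that satisfies $2v_a\le g_a\le I_a$.
\end{assumption}

This assumption is in force throughout. Since the posteriors have full support, $\Delta_a$ and $g_a$ are positive. We write $\gmax:=\max_a g_a$.

\subsection{The algorithm}

For a distribution $\pi$ over arms, let $\Delta(\pi):=\sum_a\pi_a\Delta_a$ and $g(\pi):=\sum_a\pi_ag_a$.

\begin{definition}[Information-directed sampling]
In each round, IDS draws its arm from a distribution $\pi$ that minimizes $\Delta(\pi)^2/g(\pi)$. Any fixed rule may be used to select among minimizers.
\end{definition}

The choice $g=I$ gives the original algorithm. The choice $g=2v$ gives variance-based IDS, because rescaling $g$ does not change the minimizers.

\section{Formalizing IDS as an Equilibrium}\label{sec:equilibrium}

In Section \ref{sec:game}, we describe a game whose symmetric equilibria are the IDS distributions. In Section \ref{sec:deviations}, we extract the conditions that drive our analysis. In Section \ref{sec:benchmark}, we recall the benchmark for regret.

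\subsection{The experimentation game}\label{sec:game}

Fix a posterior. In the one-shot game $G$, two players each choose a distribution over arms, and they share whatever they learn. A player who chooses $\sigma$ against an opponent who chooses $\pi$ incurs the loss
\[\frac{\Delta(\sigma)}{g(\sigma)+g(\pi)}.\]
Each player thus bears only their own regret but benefits from the information of both.

\begin{lemma}\label{lemma:game}
A distribution $\pi$ minimizes $\Delta(\pi)^2/g(\pi)$ if and only if $(\pi,\pi)$ is a Nash equilibrium of $G$.
\end{lemma}

\subsection{Equilibrium conditions}\label{sec:deviations}

At an equilibrium, a player gains nothing by free-riding on a greedy arm, gains nothing by switching to the most informative arm, and is indifferent among the arms in use. These three facts yield the three parts of the next lemma. Both lemmas are proved in Appendix \ref{appendix:equilibrium}.

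\begin{lemma}\label{lemma:deviations}
At every posterior, every IDS distribution $\pi$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item $\Delta(\pi)\le2\delta$.
\item $g(\pi)\ge\delta\gmax/2$.
\item If $\pi_a>0$, then $g_a\ge4\gamma_a\delta/K$. Moreover, $\pi_a\gamma_a^2\le Kg_a/4$ for every arm $a$.
\end{enumerate}
\end{lemma}

\subsection{Benchmark for regret}\label{sec:benchmark}

An algorithm is \textit{uniformly good} if $R(T)=o(T^\alpha)$ on every instance and for every $\alpha>0$. \citet{LR85} showed that every such algorithm satisfies
\[\liminf_{T\to\infty}\frac{R(T)}{\log T}\ge L(w):=\sum_{a:\,w_a<w_1}\frac{w_1-w_a}{\kl(w_a,w_1)}.\]
An algorithm \textit{attains the Lai--Robbins bound} on $w$ if $R(T)/\log T\to L(w)$.

\section{Distinct top means}\label{sec:distinct}

We begin with instances on which the best arm and the second-best arm are both unique. The remaining arms may be tied with each other in any way.

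\begin{theorem}\label{thm:generic}
Suppose that $w_1>w_2$, and that either $K=2$ or $w_2>w_3$. For every suboptimal arm $a$, IDS satisfies
\[\lim_{T\to\infty}\frac{\E[N_a(T)]}{\log T}=\frac{1}{\kl(w_a,w_1)}.\]
In particular, IDS attains the Lai--Robbins bound on $w$.
\end{theorem}

Theorem \ref{thm:generic} covers all instances outside of a set of measure zero. It confirms the behavior suggested by the simulation on $(0.3,0.2,0.1)$.

\paragraph{Proof sketch of Theorem \ref{thm:generic}.} Call an arm \textit{settled} once its empirical mean is accurate and will remain so. After the best arm has settled, every other settled arm has a constant gap. Since $g_a\le h(p_a)$, part (c) of Lemma \ref{lemma:deviations} shows that IDS pulls such an arm with probability $O(p_a\log(1/p_a))$. This becomes negligible after about $\log T/\kl(w_a,w_1)$ pulls.

The main step is to show that the best arm settles in bounded expected time. Suppose that bad luck has reduced its posterior chance of beating the settled arms to $1/Z$. Part (b) of Lemma \ref{lemma:deviations} forces IDS to collect roughly a $1/Z$ fraction of $\gmax$ in each round. In the absence of ties, an arm with $n$ pulls supplies only about a $1/n$ fraction of $\gmax$. The settled arms can therefore meet this demand for only about $Z$ rounds, and $Z$ has a finite moment of order greater than one. The full proof is in Appendices \ref{appendix:counting} and \ref{appendix:theorems}.

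\section{Tied top means}\label{sec:ties}

In Section \ref{sec:second}, we show that a tie for second place can make the regret polynomial. In Section \ref{sec:first}, we show that a tie for first place reduces the regret below the benchmark.

\subsection{Instances where the benchmark is not attained}\label{sec:second}

\begin{theorem}\label{thm:second}
Suppose that $K\ge3$ and $w_1>w_2=w_3$, and let $\kappa$ be as in \eqref{eq:kappa}. If $\kappa\le2$, then IDS satisfies
\[\lim_{T\to\infty}\frac{\log R(T)}{\log T}=1-\frac{\kappa}{2}.\]
If $\kappa>2$, then the conclusion of Theorem \ref{thm:generic} holds.
\end{theorem}

It follows that IDS is not uniformly good for any $K\ge3$. On the instance $(0.3,0.2,0.2)$, the exponent is approximately $0.2$. The exponent tends to $1/2$ as $w_1$ decreases to $w_2$.

\paragraph{Mechanism for polynomial regret.} After $t$ rounds, the posterior cannot tell two tied arms apart, and it puts the difference between them at order $t^{-1/2}$. A pull of either arm then costs about $t^{-1/2}$ and yields about $1/t$ units of information. IDS buys information where it is cheapest, so it ignores an arm with a constant gap unless that arm is best with probability at least roughly $t^{-1/2}$. Without the tie, the corresponding threshold is roughly $1/t$.

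\paragraph{Proof sketch of Theorem \ref{thm:second}.} Suppose that the first $k$ rewards of the best arm are zero, which has probability $(1-w_1)^k$. Its posterior probability of being best falls to about $(1-w_2)^k$. If this is slightly below $T^{-1/2}$, then part (c) of Lemma \ref{lemma:deviations} rules out any further pull before round $T$. IDS thus incurs linear regret with probability about $T^{-\kappa/2}$. For the upper bound, we show that a tie extends the recovery time from about $Z$ rounds to at most about $Z^2$ rounds, and that $Z$ has moments of order up to $\kappa$. The full proof is in Appendices \ref{appendix:counting} and \ref{appendix:theorems}.

\subsection{Instances where the benchmark is beaten}\label{sec:first}

The same mechanism helps the algorithm when the neglected arms really are suboptimal.

\begin{theorem}\label{thm:first}
Suppose that $w_1=w_2$. For every suboptimal arm $a$, IDS satisfies
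\[\lim_{T\to\infty}\frac{\E[N_a(T)]}{\log T}=\frac{1}{2\kl(w_a,w_1)}.\]
\end{theorem}

This applies, for example, to $(0.3,0.2,0.3)$. It is consistent with the lower bound of \citet{LR85}, which only constrains uniformly good algorithms.

\paragraph{Proof sketch of Theorem \ref{thm:first}.} The tie keeps $\delta$ above $T^{-1/2-o(1)}$ with probability tending to one. By part (c) of Lemma \ref{lemma:deviations}, arm $a$ is dropped once $p_a$ falls below this level, which takes half of the usual number of pulls. The lower bound follows from the upper bound in Theorem \ref{thm:second} by a change of measure. The full proof is in Appendices \ref{appendix:counting} and \ref{appendix:theorems}.

\section{Discussion}

We analyzed IDS as an equilibrium between two players who share data, and we used the equilibrium conditions to determine its regret on every Bernoulli instance. The failure that we identify comes from the learning target: IDS values information about the identity of the best arm even when the candidates have the same reward. Exact ties are not needed for this effect to appear at a given horizon, since the lower bound in Theorem \ref{thm:second} also holds when $0\le w_2-w_3\le T^{-1/2}$ (see Appendix \ref{appendix:polynomial}).

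Our results are asymptotic, and their lower-order terms depend on the instance. At $\kappa=2$, we show that the regret is subpolynomial but do not find its exact order. It would be interesting to extend the classification to other priors and reward distributions, and to find out whether a coarser learning target makes IDS optimal on every instance.

\newpage
\appendix

\section{Properties of the posterior}\label{appendix:posterior}

The results in this appendix do not depend on the algorithm. Let $b_{n,x}(s):=\binom ns x^s(1-x)^{n-s}$. We use the following known facts about $\theta\sim\mathrm{Beta}(s+1,n-s+1)$, whose mean is $\mu=(s+1)/(n+2)$.
\begin{enumerate}[label=(F\arabic*)]
\item The density of $\theta$ at $x$ is $(n+1)b_{n,x}(s)\le n+1$. The density is log-concave, and hence so is the distribution function. The variance is $\mu(1-\mu)/(n+3)$.
\item For $n\ge1$, we have $(2n)^{-1/2}e^{-n\kl(s/n,x)}\le b_{n,x}(s)\le e^{-n\kl(s/n,x)}$ (see \citealp[Lemma 17.5.1]{CT06}).
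\item We have $\PP[\theta>x]=\sum_{j\le s}b_{n+1,x}(j)$. By the Chernoff bound, this is at most $e^{-n\kl(s/n,x)}$ when $s/n\le x$.
\item For all real $\lambda$, we have $\PE[e^{\lambda(\theta-\mu)}]\le e^{\lambda^2/(8(n+3))}$ \citep{MA17}. In particular, each tail of $\theta-\mu$ beyond $x>0$ has probability at most $e^{-2nx^2}$.
\end{enumerate}
We also use the inequality $\kl(x,y)\le(x-y)^2/(y(1-y))$.

\subsection{Bounds on the information gain}

\begin{lemma}\label{lemma:upper}
Let $H$ be the posterior entropy of $A^*$. For every arm $a$,
\[g_a\le\min\left\{h(p_a),\ \frac1{n_a+3},\ \frac{H}{2\mu_a(1-\mu_a)(n_a+3)}\right\}.\]
\end{lemma}
\begin{proof}
Let $Y$ be the next reward of arm $a$, let $B:=\argmax_{b\ne a}\theta_b$, and let $J:=1[A^*=a]$. Then $A^*$ is a function of $(B,J)$, and $B$ is independent of $Y$. Hence $I_a\le I(B,J;Y)=I(J;Y\mid B)\le h(p_a)$.

Next, $I_a\le v_a/(\mu_a(1-\mu_a))$. The second bound follows from $v_a\le\Var(\theta_a)$ and (F1). For the third bound, Jensen's inequality and (F4) give
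\[\lambda\,\PE[\theta_a-\mu_a\mid A^*=b]\le\frac{\lambda^2}{8(n_a+3)}+\log\frac1{p_b}\]
for all real $\lambda$. Thus $(\PE[\theta_a-\mu_a\mid A^*=b])^2\le\log(1/p_b)/(2(n_a+3))$. Averaging over $b$ shows that $v_a\le H/(2(n_a+3))$.
\end{proof}

\begin{lemma}\label{lemma:lower}
Let $p=(p_1,\dots,p_K)$, and let $\ell$ and $b$ be distinct arms.
\begin{enumerate}[label=(\alph*)]
\item $\Delta(p)^2\le Kg(p)/2$ and $\Delta(p)^2\le K\gmax(1-p_\ell)$.
\item If $p_b\le1/6$, then $g_b\ge p_b/(160^2(n_b+1)^4)$.
\item $(1-\mu_\ell)\,\PP[\theta_b>\theta_\ell]\le(n_b+2)\Delta_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_a:=\Cov(\theta_a,1[A^*=a])$. Replacing $\theta_a$ by $\PE[\theta_a\mid A^*]$ does not change this covariance, so $D_a^2\le p_a(1-p_a)v_a$.

\paragraph{Part (a).} We have $\Delta(p)=\PE[\theta_{A^*}]-\sum_ap_a\mu_a=\sum_aD_a$. By the Cauchy--Schwarz inequality,
\[\Delta(p)^2\le\frac K2\sum_ap_a(1-p_a)g_a.\]
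This gives the first bound, which is due to \citet{RV16}. The second bound follows because $\sum_ap_a(1-p_a)\le2(1-p_\ell)$.

\paragraph{Part (b).} Let $F$ be the distribution function of $\max_{a\ne b}\theta_a$, so that $p_b=\PE[F(\theta_b)]$. It is a product of log-concave functions, and $F(1)=1$. Let $N:=n_b+1$, and let $x_0$ and $x_1$ be the median and the upper quartile of $\theta_b$. By (F1), $x_1-x_0\ge1/(4N)$. Since $F(x_0)\le2p_b<1/e$, concavity gives
\[\frac{\log F(x_1)-\log F(x_0)}{x_1-x_0}\ge\frac{-\log F(x_0)}{1-x_0}\ge1.\]
Hence $F(x)-F(x_0)\ge(1-e^{-1/(4N)})F(x)\ge F(x)/(5N)$ for all $x\ge x_1$. Let $\theta'$ be an independent copy of $\theta_b$. Restricting to the event that $\theta'\le x_0$ and $\theta_b\ge x_1$, we obtain
\[D_b=\PE\big[(\theta_b-\theta')(F(\theta_b)-F(\theta'))1[\theta_b>\theta']\big]\ge\frac{\PE\big[F(\theta_b)1[\theta_b\ge x_1]\big]}{40N^2}\ge\frac{p_b}{160N^2}.\]
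The last step uses that $F$ is increasing. The claim follows from $g_b\ge v_b\ge D_b^2/p_b$.

\paragraph{Part (c).} Let $f:=n_b-s_b$. Conditioned on $\theta_b>x$, the law of $\theta_b$ dominates in likelihood ratio the law on $(x,1)$ whose density is proportional to $(1-\theta)^f$. The latter has mean $x+(1-x)/(f+2)$. Thus $\PE[(\theta_b-x)^+]\ge(1-x)\PP[\theta_b>x]/(n_b+2)$. Both $1-x$ and $\PP[\theta_b>x]$ decrease in $x$, so they are nonnegatively correlated when $x$ is drawn from the law of $\theta_\ell$. The claim follows because $\Delta_\ell\ge\PE[(\theta_b-\theta_\ell)^+]$.
\end{proof}

\subsection{The posterior under the true instance}

We draw an infinite sequence of rewards for each arm in advance, and we call these sequences the \textit{tapes}. Let $S_{a,n}$ be the sum of the first $n$ rewards on the tape of arm $a$. For $0<x<w_a$, define
\[Z_a(x):=\sup_{n\ge0}\ \frac1{\PP[\theta_a>x\mid\text{first $n$ rewards of arm $a$}]}.\]

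\begin{lemma}\label{lemma:moments}
If $1\le r<\log(1-w_a)/\log(1-x)$, then $\E[Z_a(x)^r]<\infty$.
\end{lemma}
\begin{proof}
Suppose that $S_{a,n}=s$. If $s\ge(n+1)x$, then the posterior tail in (F3) is at least $1/2$, because a binomial median is at most the mean rounded up. In all cases, the tail is at least $(1-x)b_{n,x}(s)$. Let $\phi(y):=\kl(y,w_a)-r\kl(y,x)$. Bounding the supremum by a sum and applying (F2) gives
\[\E[Z_a(x)^r]\le2^r+(1-x)^{-r}\Big(1+\sum_{n\ge1}(2n)^{r/2}\sum_{0\le s<(n+1)x}e^{-n\phi(s/n)}\Big).\]
The function $\phi$ is concave, since $\phi''(y)=(1-r)/(y(1-y))$. It is positive at $x$, and it is positive at $0$ by the assumption on $r$. It is therefore bounded below by a positive constant on $[0,x']$ for some $x'>x$, so the series converges.
\end{proof}

Given a horizon $T\ge2$ and $z\ge1$, call arm $a$ \textit{$z$-regular} if $|S_{a,n}-nw_a|\le z\sqrt n$ for all $n\le T$.

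\begin{lemma}\label{lemma:regular}
The following hold on every instance.
\begin{enumerate}[label=(\alph*)]
\item Each arm is $z$-regular with probability at least $1-2(1+\log_2T)e^{-z^2}$.
\item For every $\eta>0$, there is a constant $z$, independent of $T$, such that all arms are $z$-regular with probability at least $T^{-\eta}$.
\item If $b\ne\ell$ are $z$-regular and $w_b\ge w_\ell$, then $\Delta_\ell\ge e^{-Cz^2}/\sqrt{n_b+1}$ in each of the first $T$ rounds. Here $C$ depends only on $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split each tape into the blocks $\{2^j,\dots,2^{j+1}-1\}$ for $0\le j\le\log_2T$. By Hoeffding's maximal inequality, regularity fails at some index of a given block with probability at most $2e^{-z^2}$. This proves (a).

For (b), require every centered partial sum within block $j$ to have absolute value at most $2^{j/2}z/4$. By Kolmogorov's inequality, this holds with probability at least $1-4/z^2$, independently across blocks and arms. These events imply regularity because $\sum_{i\le j}2^{i/2}\le4\cdot2^{j/2}$. Finally, $(1-4/z^2)^{K(1+\log_2T)}\ge T^{-\eta}$ for all $T\ge 2$ when $z$ is large.

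For (c), let $c:=\min(w_K,1-w_1)/4$. Consider a $z$-regular arm $a$ with $n\ge1$ pulls, and suppose that $|x-w_a|\le2c/\sqrt{n+1}$. Then $x\in[2c,1-2c]$, so $n\kl(S_{a,n}/n,x)\le(z+1)^2/(4c^2)\le z^2/c^2$. By (F1) and (F2), the posterior density at $x$ is at least $\sqrt{(n+1)/2}\,e^{-z^2/c^2}$. This also holds when $n=0$. The independent events $\theta_b\ge w_b+c/\sqrt{n_b+1}$ and $\theta_\ell\le w_\ell$ thus each have posterior probability at least $(c/\sqrt2)e^{-z^2/c^2}$. The claim follows from $\Delta_\ell\ge\PE[(\theta_b-\theta_\ell)^+]$.
\end{proof}

\section{Proofs for Section \ref{sec:equilibrium}}\label{appendix:equilibrium}

\begin{proof}[Proof of Lemma \ref{lemma:game}]
By definition, $(\pi,\pi)$ is an equilibrium exactly when
\begin{equation}\label{eq:nash}
\frac{2\Delta(\sigma)}{\Delta(\pi)}\ge1+\frac{g(\sigma)}{g(\pi)}\qquad\text{for every distribution }\sigma.
\end{equation}
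If $\pi$ minimizes the ratio, then $2\log\Delta-\log g$ has a nonnegative derivative at $\pi$ in the direction $\sigma-\pi$. This is \eqref{eq:nash}. Conversely, \eqref{eq:nash} and the inequality $1+y\ge2\sqrt y$ imply that $\Delta(\sigma)^2/g(\sigma)\ge\Delta(\pi)^2/g(\pi)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:deviations}]
For (a), apply \eqref{eq:nash} to a greedy arm. For (b), apply it to an arm $b$ with $g_b=\gmax$, and use $\Delta_b\le1$ and $\Delta(\pi)\ge\delta$.

For (c), both sides of \eqref{eq:nash} are affine in $\sigma$, and they agree at $\sigma=\pi$. Equality therefore holds at every arm $a$ with $\pi_a>0$, which means that
\[g_a=\frac{g(\pi)}{\Delta(\pi)}\big(2\Delta_a-\Delta(\pi)\big).\]
By Lemma \ref{lemma:lower}(a), $\Delta(\pi)^2/g(\pi)\le\Delta(p)^2/g(p)\le K/2$, so the first factor is at least $2\delta/K$. By part (a), the second factor is at least $2\gamma_a$. Hence $g_a\ge4\gamma_a\delta/K$. Part (a) also gives $\pi_a\gamma_a\le\Delta(\pi)-\delta\le\delta$, and so $\pi_a\gamma_a^2\le Kg_a/4$. This last bound is trivial when $\pi_a=0$.
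\end{proof}

\section{Upper bounds on the number of pulls}\label{appendix:counting}

Fix an instance with a suboptimal arm. Fix $\eta>0$ such that $10\eta$ is at most $w_K$, at most $1-w_1$, and at most every positive difference between two means. Choose an integer $m_0\ge2/\eta$ so large that $q:=2e^{-2m_0\eta^2}$ satisfies
\begin{equation}\label{eq:q}
Kq\le\frac14\qquad\text{and}\qquad\frac{K^2h(q)}{4\eta^2}\le\eta^3.
\end{equation}
In this appendix, $C$ denotes a constant that depends only on $w$ and $\eta$ and may change between uses.

Let $m$ be the least integer that is at least $m_0$ and satisfies $|S_{a,n}/n-w_a|\le\eta/2$ for all arms $a$ and all $n\ge m$. It is a function of the tapes, and all of its moments are finite by Hoeffding's inequality. In a given round, arm $a$ is \textit{settled} if $n_a\ge m$ and \textit{fresh} otherwise. By (F4), a settled arm satisfies
\begin{equation}\label{eq:settled}
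|\mu_a-w_a|\le\eta\qquad\text{and}\qquad\PP\big[|\theta_a-w_a|>2\eta\big]\le q.
\end{equation}
The \textit{warm-up} consists of the rounds $t\le T$ in which no best arm is settled. Let $\tau$ be its length. We will often condition on the tapes. Given the tapes and the past, the current arm still has distribution $\pi$.

\subsection{The warm-up}

For a suboptimal mean $u$, let \textit{stage $u$} consist of the rounds $t\le T$ in which the largest true mean of a settled arm is $u$. Define $Z:=\min_{a:\,w_a>u}Z_a(u+2\eta)$ and
\[W:=\begin{cases}m^2Z\log(eZ)&\text{if exactly one arm has mean }u,\\ m^4Z^2&\text{otherwise.}\end{cases}\]
The next lemma shows that IDS cannot concentrate on arms that have been pulled much more than $W$ times.

\begin{lemma}\label{lemma:progress}
In every round of stage $u$, we have $\sum_a\pi_a/(n_a+1)\ge1/(CW)$.
\end{lemma}
\begin{proof}
Let $b$ attain the minimum that defines $Z$. Then $b$ is fresh and $\PP[\theta_b>u+2\eta]\ge1/Z$. Let $\ell$ be a settled arm with the largest posterior mean. By \eqref{eq:settled}, we have $w_\ell=u$, and Jensen's inequality gives
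\[\Delta_\ell\ge\PE[(\theta_b-\theta_\ell)^+]\ge\PE[(\theta_b-\mu_\ell)^+]\ge\eta/Z.\]

Suppose first that $\delta\le\Delta_\ell/4$. Lemma \ref{lemma:deviations}(a) gives $\Delta(\pi)\le\Delta_\ell/2$, while every settled arm $a$ has $\Delta_a\ge\Delta_\ell$. The fresh arms therefore have total probability at least $1/2$, and the sum is at least $1/(2m)$.

From now on, suppose that $\delta>\Delta_\ell/4$. By Lemma \ref{lemma:deviations}(b),
\[\sum_a\pi_a\frac{g_a}{\gmax}\ge\frac\delta2\ge\frac{\eta}{8Z}.\]
It thus suffices to show that every arm satisfies
\begin{equation}\label{eq:share}
\frac{g_a}{\gmax}\le\frac{CW}{Z(n_a+1)}.
\end{equation}
This holds for fresh arms because $n_a+1\le m\le W/Z$. For settled arms, we split into two cases.

\paragraph{Case 1: exactly one arm has mean $u$.} Let $Q:=1-p_\ell$. For a fresh arm $j$, Lemma \ref{lemma:lower}(c) gives $p_j\le Cm\Delta_\ell$, and we have $\Delta_\ell<4\delta\le4\Delta(p)$. For a settled arm $j\ne\ell$, we have $\Delta_j\ge\mu_\ell-\mu_j\ge\eta$, so $p_j\le\Delta(p)/\eta$. Summing over $j\ne\ell$ yields $Q\le Cm\Delta(p)$. By Lemma \ref{lemma:lower}(a),
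\[\gmax\ge\frac{\Delta(p)^2}{KQ}\ge\frac{Q}{Cm^2}.\]
Since $Q\ge\Delta_\ell\ge\eta/Z$, we also have
\[H\le h(Q)+Q\log K\le Q\log(eK/Q)\le CQ\log(eZ).\]
A settled arm has $\mu_a(1-\mu_a)\ge\eta^2$, so Lemma \ref{lemma:upper} gives $g_a\le CQ\log(eZ)/(n_a+1)$. This proves \eqref{eq:share}.

\paragraph{Case 2: several arms have mean $u$.} By Lemma \ref{lemma:upper}, $g_a\le1/(n_a+1)$. It thus suffices to show that $\gmax\ge1/(Cm^4Z)$.

If some fresh arm $j$ has $\PP[\theta_j>\theta_\ell]>1/(6K)$, then $\Delta_\ell\ge1/(Cm)$ by Lemma \ref{lemma:lower}(c). Lemma \ref{lemma:lower}(a) then gives $\gmax\ge\delta^2/K\ge1/(Cm^2)$.

Otherwise, $p_b\le1/6$, and the posterior probability that some fresh arm exceeds $\theta_\ell$ is at most $1/6$. By \eqref{eq:q} and \eqref{eq:settled}, the posterior probability that some settled arm exceeds $u+2\eta$ is at most $1/4$. Hence $\PP[\max_{j\ne b}\theta_j\le u+2\eta]\ge1/2$, and independence gives $p_b\ge1/(2Z)$. By Lemma \ref{lemma:lower}(b), $g_b\ge1/(Cm^4Z)$.
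\end{proof}

Call an instance \textit{exceptional} if $K\ge3$, $w_1>w_2=w_3$, and $\kappa\le2$.

\begin{lemma}\label{lemma:warmup}
If the instance is not exceptional, then $\E[\tau]=O(1)$ for every sufficiently small $\eta$. If it is exceptional and $0<\rho<\kappa/2$, then $\E[\tau]=O(T^{1-\rho})$ for every sufficiently small $\eta$.
\end{lemma}
\begin{proof}
At most $Km$ rounds have no settled arm, and every other round of the warm-up belongs to one of fewer than $K$ stages. Let $\tau_u$ be the length of stage $u$, and let $x:=\E[\tau_u\mid\text{tapes}]\le T$.

Charge $1/(n_a+1)$ to each round of the stage, where $a$ is the arm pulled. An arm that is pulled $j$ times during the stage accounts for at most $1+\frac12+\dots+\frac1j\le2\log(1+j)$. The total charge is thus at most $2K\log(1+\tau_u)$. Lemma \ref{lemma:progress} and Jensen's inequality give
\[x\le CW\log(1+x).\]
For $\epsilon>0$, we apply $\log(1+x)\le x^\beta/\beta$ with $\beta=\epsilon/(1+\epsilon)$ to obtain $x\le C_\epsilon W^{1+\epsilon}$. We bound the expectation of $x$ using Lemma \ref{lemma:moments}, H\"older's inequality, and the fact that $m$ has all moments. Every stage falls into at least one of the following cases.

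\paragraph{Case 1: exactly one arm has mean $u$.} The variable $Z\le Z_1(u+2\eta)$ has a finite moment of order greater than one, and hence so does $W$. Taking $\epsilon$ small gives $\E[\tau_u]=O(1)$.

\paragraph{Case 2: at least two arms have mean above $u$.} We have $Z^2\le Z_1(u+2\eta)Z_2(u+2\eta)$. The factors are independent, and each has a finite moment of order greater than one. So does $W$, and again $\E[\tau_u]=O(1)$.

\paragraph{Case 3: $w_1>u=w_2=w_3$.} For any $r<\kappa$, we have $\E[Z^r]<\infty$ once $\eta$ is small enough. Thus $W$ has a finite moment of any given order below $\kappa/2$ once $\eta$ is small enough. If $\kappa>2$, this gives $\E[\tau_u]=O(1)$. If $\kappa\le2$, we use $x\le T^{1-\rho}x^\rho$ and choose $\epsilon$ with $\rho(1+\epsilon)<\kappa/2$. This gives $\E[\tau_u]=O(T^{1-\rho})$.
\end{proof}

\subsection{After the warm-up}

Let $\chi:=1$ if $w_1>w_2$, and let $\chi:=1/2$ if $w_1=w_2$. For a suboptimal arm $a$, let $d_a:=\kl(w_a+\eta,w_1-2\eta)$. By Pinsker's inequality, $d_a\ge2\eta^2$.

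\begin{lemma}\label{lemma:after}
For every suboptimal arm $a$,
\[\E[N_a(T)]\le\E[\tau]+\Big(\frac{\chi+\eta}{d_a}+2K\eta+o(1)\Big)\log T.\]
\end{lemma}
\begin{proof}
Arm $a$ is pulled at most $\tau$ times during the warm-up and at most $m$ times while it is fresh. Consider a round after the warm-up, and let $o$ be a best arm with the most pulls, so that $o$ is settled. By (F3) and (F4), every settled suboptimal arm $a$ satisfies
\begin{equation}\label{eq:pa}
p_a\le\PP[\theta_o<w_1-2\eta]+\PP[\theta_a>w_1-2\eta]\le e^{-2n_o\eta^2}+e^{-n_ad_a}\le q.
\end{equation}
It also satisfies $\gamma_a\ge\eta$. Lemmas \ref{lemma:deviations}(c) and \ref{lemma:upper} therefore give
\begin{equation}\label{eq:pia}
\pi_a\le\frac{Kh(p_a)}{4\eta^2},\qquad\text{and}\qquad\pi_a=0\ \text{ if }\ h(p_a)<\frac{4\eta\delta}{K}.
\end{equation}
Let $M:=\lceil\eta^{-2}\log T\rceil$. Call the round \textit{early} if $n_o<M$ and \textit{late} otherwise.

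\paragraph{Early rounds.} Let $X$ count the early rounds in which a settled suboptimal arm is pulled, and let $Y$ count the other early rounds. Then $Y\le K(M+m)$. By \eqref{eq:q}, \eqref{eq:pa}, and \eqref{eq:pia}, we have $\E[X]\le\eta^3\E[X+Y]$. Hence $\E[X]\le2\eta^3\E[Y]\le2K\eta\log T+O(1)$.

\paragraph{Late rounds.} In these rounds, $e^{-2n_o\eta^2}\le T^{-2}$. If arm $a$ is settled and $n_a\ge(1+\eta)(\log T)/d_a$, then $p_a\le2T^{-1-\eta}$, and so $\pi_a=o(1/T)$ uniformly. The expected number of such pulls is $o(1)$. This proves the lemma with $\chi$ replaced by $1$.

\paragraph{Late rounds when $w_1=w_2$.} Let $z:=(\log T)^{1/4}$. By Lemma \ref{lemma:regular}(a), all arms are $z$-regular with probability $1-o(1)$. On this event, apply Lemma \ref{lemma:regular}(c) to a greedy arm $\ell$ and an arm $b\in\{1,2\}\setminus\{\ell\}$. We obtain $\delta\ge T^{-1/2}e^{-C\sqrt{\log T}}$ in every round.

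If arm $a$ is settled and $n_a\ge(1/2+\eta)(\log T)/d_a$ in a late round, then $p_a\le2T^{-1/2-\eta}$. On the regularity event, \eqref{eq:pia} then gives $\pi_a=0$ for all large $T$. By the previous paragraph, the late pulls of the settled arm $a$ on the complementary event contribute $o(\log T)$ to the expectation. This proves the lemma with $\chi=1/2$.
\end{proof}

\section{Proofs for Sections \ref{sec:distinct} and \ref{sec:ties}}\label{appendix:theorems}

We combine Lemmas \ref{lemma:warmup} and \ref{lemma:after}, letting $T\to\infty$ and then $\eta\to0$. On an instance that is not exceptional, every suboptimal arm satisfies
\begin{equation}\label{eq:upperlog}
\limsup_{T\to\infty}\frac{\E[N_a(T)]}{\log T}\le\frac{\chi}{\kl(w_a,w_1)}.
\end{equation}
On an exceptional instance, the same lemmas give
\begin{equation}\label{eq:upperpoly}
R(T)=O(T^{1-\rho})\qquad\text{for every }0<\rho<\kappa/2.
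\end{equation}
Since $\kappa>1$, it follows that $R(T)=O(\sqrt T)$ on every instance. It remains to prove the matching lower bounds.

\subsection{The logarithmic cases}

\begin{proof}[Proof of Theorem \ref{thm:generic}, Theorem \ref{thm:first}, and the case $\kappa>2$ of Theorem \ref{thm:second}]
These are exactly the instances that are not exceptional. Fix a suboptimal arm $a$ and $x\in(w_1,1)$. Let $\E'$ refer to the instance in which the mean of arm $a$ is raised to $x$. The change-of-measure inequality of \citet{GMS19}, which holds for every algorithm, gives
\begin{align*}
\E[N_a(T)]\kl(w_a,x)&\ge\kl\Big(\frac{\E[N_a(T)]}{T},\frac{\E'[N_a(T)]}{T}\Big)\\
&\ge\Big(1-\frac{\E[N_a(T)]}{T}\Big)\log\frac{T}{T-\E'[N_a(T)]}-\log2.
\end{align*}
By \eqref{eq:upperlog}, $\E[N_a(T)]/T\to0$. In the new instance, arm $a$ is the only best arm. If $w_1>w_2$, then the second-best arm of the new instance is also unique, so $T-\E'[N_a(T)]=O(\log T)$ by \eqref{eq:upperlog}. If $w_1=w_2$, then we still have $T-\E'[N_a(T)]=O(\sqrt T)$. In both cases,
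\[\liminf_{T\to\infty}\frac{\E[N_a(T)]}{\log T}\ge\frac{\chi}{\kl(w_a,x)}.\]
Letting $x$ decrease to $w_1$ matches \eqref{eq:upperlog}.
\end{proof}

\subsection{The polynomial case}\label{appendix:polynomial}

\begin{proof}[Proof of the case $\kappa\le2$ of Theorem \ref{thm:second}]
Write $u:=w_2=w_3$, and fix $\eta\in(0,u)$. Take $z$ from Lemma \ref{lemma:regular}(b). The positive constants $c$ and $C$ below depend only on $w$, $\eta$, and $z$. Set
\[k:=\left\lceil\frac{(1/2+\eta)\log T}{(1-\eta)\log(1/(1-u+\eta))}\right\rceil.\]
Let $\mathcal E$ be the event that $S_{1,k}=0$ and that arms $2,\dots,K$ are $z$-regular. The tapes are independent, so $\Prob[\mathcal E]\ge(1-w_1)^kT^{-\eta}$.

We claim that, for large $T$ and on $\mathcal E$, we have $\pi_1=0$ in every round $t\le T$ with $n_1=k$. In such a round, $\mu_1=1/(k+2)$, whereas
\[\mu_2\ge\frac{1+\max(0,\,n_2u-z\sqrt{n_2})}{n_2+2}\ge2c.\]
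For large $T$, it follows that $\gamma_1\ge c$ and that arm $1$ is not greedy. Let $\ell$ be a greedy arm, choose $b\in\{2,3\}\setminus\{\ell\}$, and write $n:=n_b$. Lemma \ref{lemma:regular}(c) gives $\delta\ge1/(C\sqrt{n+1})$. By Lemma \ref{lemma:deviations}(c), the claim follows if $\sqrt{n+1}\,g_1\to0$ uniformly over these rounds as $T\to\infty$.

We bound $p_1\le\PP[\theta_1>\theta_b]$ in two ways. By (F1), the density of $\theta_b$ is at most $n+1$, so $p_1\le(n+1)\mu_1=(n+1)/(k+2)$. Next, regularity implies that $|\mu_b-u|\le\eta/2$ once $n$ exceeds a constant. By (F4),
\[p_1\le\PP[\theta_1>u-\eta]+\PP[\theta_b<u-\eta]\le(1-u+\eta)^k+Ce^{-n\eta^2/2}.\]
Lemma \ref{lemma:upper} gives $g_1\le h(p_1)\le Cp_1^{1-\eta}$. Using the choice of $k$ and $n+1\le T$, we obtain
\[\sqrt{n+1}\,g_1\le CT^{-\eta}+C\sqrt{n+1}\,\min\Big\{\frac{n+1}{k+2},\,e^{-n\eta^2/2}\Big\}^{1-\eta}.\]
The right side tends to zero uniformly in $n$: use the first term of the minimum when $n\le(\log k)^2$ and the second term otherwise. This proves the claim.

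On $\mathcal E$, arm $1$ is therefore pulled at most $k=O(\log T)$ times. Hence
\[R(T)\ge(w_1-u)(T-k)(1-w_1)^kT^{-\eta}\]
for all large $T$. Taking logarithms, and letting $T\to\infty$ and then $\eta\to0$, we find that
\[\liminf_{T\to\infty}\frac{\log R(T)}{\log T}\ge1-\frac{\log(1-w_1)}{2\log(1-u)}=1-\frac\kappa2.\]
Together with \eqref{eq:upperpoly}, this proves the theorem.
\end{proof}

The claim in this proof depends only on the tapes. If the mean of arm $3$ is lowered from $u$ by at most $T^{-1/2}$, then a tape that is $z$-regular for the new mean is $(z+1)$-regular for the mean $u$. Applying the claim with $z+1$ in place of $z$ gives the same lower bound on $R(T)$ for these near ties.

\end{document}
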